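\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\pb}{\bar\partial}
\newcommand{\uS}{\underline S}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}

\begin{document}
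\title{K-energy, Kuranishi slices, and uniqueness of adjacent constant scalar curvature K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Sun that at most one constant scalar curvature K\"ahler structure is adjacent to a given K\"ahler class. The class need not be integral. The idea is to follow a path of low K-energy by metrics in a Kuranishi slice. No flow and no weak geodesic is used, and the uniqueness of cscK metrics within a K\"ahler class comes out as a special case.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a compact group $G$ act on a K\"ahler manifold with a moment map. By the Kempf-Ness theorem, the zeros of the moment map in the closure of a $G^\C$ orbit form at most one $G$ orbit. Two facts explain this.

\medskip
(1). The Kempf-Ness function of the orbit is convex, so its sublevel sets are connected.

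(2). In a slice through a zero, this function is a constant plus a K\"ahler potential, and the potential is comparable to the squared distance from the zero.
\medskip

\noindent So a path which starts very near one zero, and along which the function stays below its initial value, cannot travel to a different zero.

Fujiki \cite{Fu} and Donaldson \cite{D1} found the same structure in the problem of constant scalar curvature K\"ahler (cscK) metrics. Let $(M,\omega)$ be a compact connected symplectic manifold, $\cJ$ the space of compatible almost complex structures, and $\cJ^{int}$ the subset of integrable ones. The Hamiltonian group $\cG$ acts on $\cJ$, with the scalar curvature as moment map. The role of a complex orbit is played by the $\cG^\C$ leaf through $J\in\cJ^{int}$, whose points $J'$ represent the K\"ahler metrics on $(M,J)$ in the class $[\omega]$. The role of the Kempf-Ness function is played by the K-energy $E$. Uniqueness of cscK metrics within a leaf is due, in increasing generality, to Bando-Mabuchi \cite{BM}, Chen \cite{Ch1}, Donaldson \cite{D2}, Chen-Tian \cite{CT} and Berman-Berndtsson \cite{BB}. Chen and Sun extended it to the closure of a leaf.

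\begin{thm}[\cite{CS}, Theorem 1.3]\label{main}
Let $J\in\cJ^{int}$. If $J_1$ and $J_2$ are cscK and belong to the $C^\infty$ closure of the $\cG^\C$ leaf through $J$, then $f^*J_1=J_2$ for some symplectic diffeomorphism $f$.
\end{thm}

Our aim is a simpler proof of this theorem, which follows (1) and (2) directly. It is convenient to let the symplectic form vary. Write $\cH$ for the space of K\"ahler potentials of $(M,\omega,J)$, and $\omega_\phi=\omega+\ii\partial\pb\phi$.

\begin{defi}
A sequence $\phi_i\in\cH$ \emph{degenerates} to a K\"ahler structure $(\omega',J')$ on $M$ if $f_i^*(\omega_{\phi_i},J)\to(\omega',J')$ in $C^\infty$ for some diffeomorphisms $f_i$. Following \cite{CS}, we then call $(\omega',J')$ \emph{adjacent} to $\cH$.
\end{defi}

\begin{thm}\label{adjacent}
Any two cscK structures adjacent to $\cH$ are isomorphic.
\end{thm}

\begin{cor}[\cite{CS}, Corollary 1.7]\label{fano}
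Let $(M,J)$ be Fano, and let $J_1$, $J_2$ be $C^\infty$ limits of pull-backs of $J$ by diffeomorphisms. If both carry K\"ahler-Einstein metrics, then they are biholomorphic.
\end{cor}

\begin{rmk}
Theorem \ref{adjacent} is \cite[Theorem 1.6]{CS} without the assumption that $[\omega]$ is integral. Its removal is proposed in \cite[Section 9]{CS}. For polarized families this was observed by Dervan-Naumann \cite{DN}, who use the theorem to construct the moduli space of cscK manifolds. In the Fano case there are other approaches, which allow singular limits \cite{LWX,BX}.
\end{rmk}

All three statements follow from the next one, where $I$ is Aubin's functional and nothing is assumed about the geometry of $\psi_i$.

\begin{thm}\label{track}
Suppose $\phi_i\in\cH$ degenerates to a cscK structure, and $\psi_i\in\cH$ satisfies $E(\psi_i)\le E(\phi_i)$. Then there is a sequence $\chi_i\in\cH$, degenerating to the same structure, with $I(\psi_i,\chi_i)\to0$.
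\end{thm}

The proof in \cite{CS} runs the Calabi flow near both limits. It needs an infinite dimensional {\L}ojasiewicz inequality, parabolic estimates, the asymptotics of the Kempf-Ness flow, a normal form obtained from the Nash-Moser theorem, and the theory of geodesic rays. It ends by quoting uniqueness within a K\"ahler class. With Lemma \ref{compact} below one could shorten that argument by removing the rays and the normal form. The convergence and contraction of the flow, and the quoted uniqueness theorem, would remain.

Here none of these is needed. We join $\phi_i$ to $\psi_i$ by a smooth path of low K-energy, and at each time take the nearest metric in a slice through the limit. Fact (2) keeps this metric near the center of the slice, and a perturbation argument keeps it near the path. Apart from standard elliptic theory and Fact (2)'s moment map formula, the inputs are the solvability of the non-degenerate Monge-Amp\`ere equation, Tian's $\alpha$-invariant estimate and the Chern-Lu inequality. We do not reprove the results of \cite{CS} on the Calabi flow itself. The closest earlier arguments are those of Berman-Berndtsson \cite{BB} and Berman-Darvas-Lu \cite{BDL}, for a fixed complex structure. Borrowed ideas are credited where they occur.

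Section 2 fixes notation and states the results we quote. Section 3 proves the form of (1) that we need, and Section 4 proves (2). Section 5 contains the perturbation argument. The theorems are proved in Section 6, and Section 7 has some closing comments. A gauge fixing step is left to the appendix.

\section{The space of K\"ahler structures}

Let $n=\dim_\C M$. We scale so that $\int\omega^n=1$, and put $d^c\phi=-\frac12d\phi\circ J$, so that $dd^c=\ii\partial\pb$. Our conventions are $\Delta=\tr_\omega dd^c$, $S=\tr_\omega\Ric$ and $\cD\xi=\pb\nabla^{1,0}\xi$. The average of $S$ is $\uS$. The sign $\cong$ means isomorphism of K\"ahler structures.

\subsection{Functionals}
The Aubin-Mabuchi energy $\cA$ and the K-energy $E$ vanish at $0\in\cH$ and satisfy
$$d\cA_u(\xi)=\int\xi\,\omega_u^n,\qquad dE_u(\xi)=\int\xi(\uS-S_u)\,\omega_u^n.$$
Explicitly (see \cite{Ch2}), $\cA(u)=\frac1{n+1}\sum_{j=0}^n\int u\,\omega_u^j\wedge\omega^{n-j}$ and
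\begin{equation}\label{ChenTian}
E(u)=\int\log\frac{\omega_u^n}{\omega^n}\,\omega_u^n+\uS\cA(u)-\sum_{j=0}^{n-1}\int u\Ric(\omega)\wedge\omega_u^j\wedge\omega^{n-1-j}.
\end{equation}
Along a smooth path put $c(u)=\ddot u-|\partial\dot u|_u^2$. Then (see \cite{Ch1,Sz3})
\begin{equation}\label{second}
\cA''=\int c(u)\,\omega_u^n,\qquad
E''=\int|\cD_u\dot u|_u^2\,\omega_u^n-\int c(u)(S_u-\uS)\,\omega_u^n.
\end{equation}
We measure distance by Aubin's functionals
$$F(u,\phi)=\int(\phi-u)\,\omega_u^n-\cA(\phi)+\cA(u),\qquad I(u,\phi)=\int(\phi-u)(\omega_u^n-\omega_\phi^n).$$
Integration by parts gives the usual inequalities
\begin{equation}\label{Aubin}
\tfrac1{n+1}I(u,\phi)\le F(u,\phi)\le I(u,\phi),\qquad \int|\partial(\phi-u)|_u^2\,\omega_u^n\le nI(u,\phi).
\end{equation}
The quantities $F$, $I$ and $E(u)-E(\phi)$ depend only on the two K\"ahler metrics, so they are preserved by isomorphisms and by changes of base point.

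\subsection{Analytic results}
We quote the following.

\medskip
(a) (Yau \cite{Y}). Each smooth positive volume form of mass one is $\omega_v^n$ for some $v\in\cH$.

\medskip
(b) (Chen \cite{Ch1}; see \cite[Theorem 1.3]{Bl} or \cite[Theorem 1.1]{GL}). Given $\phi_0,\phi_1\in\cH$ and a smooth function $g>0$ on $[0,1]\times M$, there is a smooth path $u$ in $\cH$ from $\phi_0$ to $\phi_1$ with $c(u)\,\omega_u^n=g\,\omega^n$. This is the non-degenerate Monge-Amp\`ere Dirichlet problem on the product of $M$ with an annulus. A subsolution is $(1-t)\phi_0+t\phi_1+Ct(t-1)$ with $C$ large, and the solution is rotation invariant by uniqueness.

\medskip
(c) (Green's formula, and Tian \cite[Proposition 2.1]{Ti}). There are $\alpha,C>0$ such that all $u\in\cH$ with $\sup u=0$ satisfy
$$\int|u|\,\omega^n\le C,\qquad\int e^{\alpha|u|}\,\omega^n\le C.$$
The constants are uniform along a smoothly convergent sequence of K\"ahler structures. Indeed, they depend only on Green's function and on finitely many holomorphic charts with local potentials, and these can be chosen to converge.

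\medskip
(d) (Chern-Lu \cite{Lu}). If $\omega$, $\omega'$ are K\"ahler forms on the same complex manifold, then $\Delta_{\omega'}\log\tr_{\omega'}\omega\ge-B-B\tr_{\omega'}\omega$, where $B$ depends only on $n$ and bounds for the two curvature tensors.

\subsection{The moment map}
Fix $J_0\in\cJ^{int}$. We identify an almost complex structure $J$ with the tensor $\mu=\mu(J)\in\Omega^{0,1}(T^{1,0})$ whose graph over $T^{0,1}_{J_0}$ is $T^{0,1}_J$. Integrability reads
$$N(\mu):=\pb\mu+\tfrac12[\mu,\mu]=0.$$
Let $\Omega_S$ be the complex vector space of those $\mu$ for which $\omega(\mu\,\cdot,\cdot)$ is symmetric. Then $\cJ$ is the convex set $\{\mu\in\Omega_S:\mu\bar\mu<1\}$, and multiplication by $\ii$ on tangent vectors is $\dot J\mapsto J\dot J$. The $L^2$ K\"ahler form of $\cJ$ is $2dd^cK$, where
$$K(\mu)=-\kappa\int\log\det(1-\mu\bar\mu)\,\omega^n\ \ge\ \kappa\|\mu\|_{L^2}^2$$
and $\kappa>0$ is a normalizing constant. For a real function $\xi$ define $X_\xi$ by $\iota_{X_\xi}\omega=-\frac12d\xi$. Then $\cL_{JX_\xi}\omega=-dd^c_J\xi$ for all $J\in\cJ$. The last result we quote is the moment map formula.

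\medskip
(e) (Fujiki \cite{Fu}, Donaldson \cite{D1}). The scalar curvature extends to a second order operator $S(J)$ on $\cJ$ with constant average. For the right choice of $\kappa>0$, the function
$$m_\xi(J)=\int\xi(\uS-S(J))\,\omega^n$$
has gradient $J\cL_{X_\xi}J$, for every $\xi$. In particular the linearization of $S$ at $J_0$ is a constant multiple of $\mathrm{Re}\,\cD^*$.

\medskip
When $J_0$ is cscK, the linearization of $\phi\mapsto S_\phi$ at $0$ is the real self-adjoint elliptic operator $-\cD^*\cD$ (see \cite{Sz3}). Let $\g$ be its kernel on real functions, constants included. For $\xi\in\g$ the flow of $X_\xi$ preserves both $\omega$ and $J_0$.

\section{Paths of low K-energy}

The K-energy is convex along weak geodesics \cite{BB,CLP}. We need only an approximate version, and it has a direct proof with smooth paths. For $c_1\le0$ the computation is Chen's \cite{Ch1}. The weight $e^{-\Lambda p}$ below is modelled on the weight used in \cite{BB,CLP,Li} to truncate the volume form. Here it goes into the equation instead.

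\begin{lem}\label{path}
For $\phi_0,\phi_1\in\cH$ and $\eta>0$ there is a smooth path $u$ in $\cH$ from $\phi_0$ to $\phi_1$ with
$$\ddot u>0,\qquad\int_0^1|\cA''|\,dt\le\eta,\qquad\int_0^1\max(-E'',0)\,dt\le\eta.$$
\end{lem}

\begin{proof}
Choose $\Lambda>0$ with $\Ric(\omega)\le\Lambda\omega$. Apply (b) twice, to find paths $p$ and then $u$ from $\phi_0$ to $\phi_1$ with
$$c(p)\,\omega_p^n=\epsilon\,\omega^n,\qquad c(u)\,\omega_u^n=\epsilon\,e^{-\Lambda(p-\min p)}\,\omega^n,$$
the minimum being taken over $[0,1]\times M$. Write $c=c(u)$. Then $\ddot u\ge c>0$ and $0<\cA(u)''\le\epsilon$. Taking $dd^c\log$ of the second equation on $M$ gives
$$\Ric(\omega_u)=dd^c\log c+\Ric(\omega)+\Lambda(\omega_p-\omega)\le dd^c\log c+\Lambda\omega_p.$$
Since $\int c\,\Delta_u\log c\ \omega_u^n\le0$, formula \eqref{second} yields
\begin{equation}\label{almost}
E(u)''\ge-\Lambda\int c\,\tr_{\omega_u}\omega_p\ \omega_u^n-|\uS|\epsilon.
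\end{equation}
To bound the integral, note that for any path $q$ from $\phi_0$ to $\phi_1$,
$$\int_0^1\!\!\int c(q)\,\omega_q^n\,dt=\int\dot q_1\,\omega_{\phi_1}^n-\int\dot q_0\,\omega_{\phi_0}^n.$$
The right side is linear in $q$. It is at most $\epsilon$ for $p$ and for $u$, hence also for $q=\frac12(p+u)$. Now
$$c(q)=\min_{Z\in T^{1,0}}\big(\ddot q+2\,\mathrm{Re}\,Z(\dot q)+|Z|_q^2\big)$$
is concave in $q$, so $c(q)\ge c/2$. Also $\omega_q^n\ge2^{-n}n\,\omega_p\wedge\omega_u^{n-1}=2^{-n}\tr_{\omega_u}\omega_p\ \omega_u^n$. Therefore
$$\int_0^1\!\!\int c\,\tr_{\omega_u}\omega_p\ \omega_u^n\,dt\le2^{n+1}\epsilon.$$
By \eqref{almost} it remains only to take $\epsilon$ small.
\end{proof}

Part (2) of the next corollary is the sub-slope inequality for the twisted K-energy in \cite{BB}.

\begin{cor}\label{convex}
Let $\phi,\psi\in\cH$.

(1). For each $\eta>0$ there is a smooth path from $\phi$ to $\psi$ on which $E\le\max(E(\phi),E(\psi))+\eta$.

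(2). If $s\ge0$ and $S_\phi-\uS+s\ge0$, then
\begin{equation}\label{slope}
E(\psi)-E(\phi)\ge s\big(\cA(\psi)-\cA(\phi)\big)-\int(\psi-\phi)(S_\phi-\uS+s)\,\omega_\phi^n.
\end{equation}
\end{cor}

\begin{proof}
Take the path $u$ of Lemma \ref{path}. On it $E$ exceeds its linear interpolation by at most $\eta$, which is (1). Next,
$$E(\psi)-E(\phi)+\eta\ge E'(0)=s\cA'(0)-\int\dot u_0\,(S_\phi-\uS+s)\,\omega_\phi^n.$$
We have $\cA'(0)\ge\cA(\psi)-\cA(\phi)-\eta$, and $\dot u_0\le\psi-\phi$ because $\ddot u>0$. Let $\eta\to0$.
\end{proof}

\section{The K-energy on a slice}

In this section and the next, $(\omega,J_0)$ is cscK. The slice we use is that of Kuranishi \cite{Ku}, in the form of \cite{FS,Sz1}, and the curves in (2) are the geodesics which appear in \cite[Section 6]{CS}. What matters for us is the exact formula for $E$ along them.

\begin{prop}\label{slice}
There is a $C^\infty$ compact set $\Sigma\subset\cJ^{int}$, containing $J_0$, with the following properties.

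(1). $\|S(J)-\uS\|_{C^0}\le CK(J)$ for all $J\in\Sigma$.

(2). Let $J\in\Sigma$ be close enough to $J_0$, and $\xi\in\g$. For small $|t|$ there are $J(t)\in\Sigma$ and a smooth curve $\phi_t$ of potentials for $(\omega,J)$ such that $\phi_0=0$, $\dot\phi_0=\xi$, and
$$(\omega_{\phi_t},J)\cong(\omega,J(t)),\qquad E(\phi_t)=K(J(t))-K(J).$$

(3). Let $(\omega_i,J_i)\to(\omega,J_0)$ be K\"ahler structures with $[\omega_i]=[\omega]$. For large $i$ there are smooth $w_i\to0$ in $C^4$, and $J_i'\to J_0$ in $\Sigma$, with $(\omega_i+dd^c_{J_i}w_i,J_i)\cong(\omega,J_i')$.
\end{prop}

\begin{proof}
Fix $k\ge n+10$ and let $\|\cdot\|_m$ be the $L^2_m$ norm. For small $r>0$ put
$$V=\{\mu\in L^2_k(\Omega_S):\cD^*\mu=0\},\qquad\Sigma=\{\mu\in V:N(\mu)=0,\ \|\mu\|_k\le r\}.$$
The pair $(\pb,\cD^*)$, of orders one and two, has injective symbol on $\Omega_S$. Indeed, a symmetric tensor killed by the symbol of $\pb$ at $\zeta$ is a multiple of $\zeta^{0,1}\otimes\zeta^{0,1}$, and the symbol of $\cD^*$ does not vanish on this tensor. So
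\begin{equation}\label{elliptic}
\|\mu\|_k\le C(\|\pb\mu\|_{k-1}+\|\mu\|_0)\qquad(\mu\in V).
\end{equation}
For small $r$ the quasilinear system $N(\mu)=0$, $\cD^*\mu=0$ still has injective symbol. By bootstrapping, $\Sigma$ is bounded in every $L^2_m$, and so it is compact in $C^\infty$.

(1). On $\Sigma$ we have $\|\pb\mu\|_{k-1}\le C\|\mu\|_k^2$, so \eqref{elliptic} gives $\|\mu\|_k\le C\|\mu\|_0$. By (e) the linearization of $S$ vanishes on $V$. Hence $|S(\mu)-\uS|\le C\|\mu\|_{C^2}^2\le CK(\mu)$.

(2). Let $X=X_\xi$. Its flow $\sigma_s$ acts complex linearly on $\Omega_S$, and preserves $V$, $K$ and the norms. By \eqref{elliptic} the map $\pb|_V$ has a finite dimensional kernel $H$ and closed range. Let $P$ be the orthogonal projection to this range. By the implicit function theorem, $\{\mu\in V:PN(\mu)=0\}$ is near $0$ the image of a holomorphic map $Q$, defined on a ball in $H$ as a graph, which commutes with $\sigma_s^*$. This image contains $\Sigma$ if $r$ is small.

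Write $\sigma_s^*|_H=e^{sA}$ and $\mu(J)=Q(v)$, where $\|\mu(J)\|_k<r$. For small $\tau\in\C$ put $\mu_\tau=Q(e^{\tau A}v)$. The identities
$$N(\mu_\tau)=0,\qquad\partial_\tau\mu_\tau=\cL_X\mu_\tau$$
hold for real $\tau$, and hence for all $\tau$ by holomorphicity. So $\mu_\tau\in\Sigma$, and by Cauchy's formula $\mu_\tau$ is holomorphic in $\tau$ in every $L^2_m$. The structures $J(t)=\mu_{\ii t}$ are integrable and satisfy
$$\dot J(t)=J(t)\cL_XJ(t)=\cL_{J(t)X}J(t).$$
Let $f_t$ be the isotopy generated by $-J(t)X$. Then $f_t^*J(t)=J$ and $f_t^*\omega=\omega_{\phi_t}$, where $\phi_t=\int_0^t\xi\circ f_s\,ds$. In particular
\begin{equation}\label{dE}
\frac d{dt}E(\phi_t)=m_\xi(J(t)).
\end{equation}
The vector field $W(\mu)=\cL_X\mu$ on $\cJ$ has a holomorphic flow which preserves $K$. By Cartan's formula applied to $d^cK$, the function $dK(\ii W)$ has gradient $\ii W$. By (e) so does $m_\xi$. Both functions vanish at $\mu=0$, so they are equal. Thus the right side of \eqref{dE} is $\frac d{dt}K(J(t))$.

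(3). This is an application of the implicit function theorem, given in the appendix.
\end{proof}

\section{Almost minimizers near a cscK metric}

The next proposition says that near $J_0$ the K-energy can stay low only in the directions of $\g$. Step 2 is the approximate critical point argument of \cite{BB}, which was applied to weak minimizers in \cite{BDL}. Steps 1 and 3 replace the compactness theorem of \cite{BBEGZ}; compare \cite{DGL}, and \cite{PTT} for families. The use of an auxiliary Monge-Amp\`ere equation in Step 1 comes from \cite{CC,GP}.

\begin{prop}\label{gap}
Let $J_i\to J_0$ smoothly in $\cJ^{int}$, and let $u_i$ be K\"ahler potentials for $(\omega,J_i)$. Suppose that
$$F(u_i,0)\le1,\qquad\limsup E(u_i)\le0,\qquad\int\xi\,(\omega_{u_i}^n-\omega^n)=0\quad\text{for all }\xi\in\g.$$
Then $F(u_i,0)\to0$.
\end{prop}

\begin{proof}
Normalize $\sup u_i=0$ and write $\omega_{u_i}^n=\theta_i\,\omega^n$. Integrals with no measure indicated, and orthogonality, refer to $\omega^n$. By (c) and \eqref{Aubin}, $|\cA(u_i)|=F(0,u_i)+\int|u_i|$ is bounded. As $u_i\le0$, each $\int|u_i|\,\omega_{u_i}^j\wedge\omega^{n-j}$ is then bounded. So \eqref{ChenTian} gives
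\begin{equation}\label{bounds}
\int|u_i|\le C,\qquad\int|u_i|\theta_i\le C,\qquad\int\theta_i\log\theta_i\le C.
\end{equation}

\emph{Step 1. For each $\eta>0$ there is $R$ with $\int_{\{u_i<-R\}}|u_i|\theta_i\le\eta$ for all $i$.}

We drop the index. Put $a=\int(1-u)\theta\le C$, and by (a) solve
$$\omega_v^n=a^{-1}(1-u)\,\omega_u^n,\qquad\sup v=0.$$
Let $L\ge1$. At a maximum point of $v-Lu$ we have $\omega_v\le L\omega_u$, hence $1-u\le aL^n$. So $v-Lu\le aL^{n+1}$ everywhere, that is, $|u|\le|v|/L+aL^n$. On $\{u<-2aL^n\}$ this gives $|u|\le2|v|/L$. By Jensen's inequality, (c) and \eqref{bounds},
$$\alpha\int|v|\theta\le\int\theta\log\theta+\log\int e^{\alpha|v|}\le C.$$
The integral of $|u|\theta$ over $\{u<-2aL^n\}$ is therefore at most $C/L$.

\medskip
\emph{Step 2. If $g>0$ is smooth and $g-1\perp\g$, then $\limsup\big(\cA(u_i)-\int u_ig\big)\le0$.}

Solve $\cD^*\cD w=1-g$ on $(M,\omega,J_0)$, with $w$ real. For small $s>0$ regard $\phi=sw$ as a potential for $(\omega,J_i)$. Below, $O(\cdot)$ is uniform in $i$, and $o(1)\to0$ as $i\to\infty$ with $s$ fixed. We have
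$$S_\phi-\uS+s=sg+O(s^2)+o(1),\qquad E(\phi)=O(s^2)+o(1),$$
as well as $\cA(\phi)=O(s)$ and $\omega_\phi^n=(1+O(s))\,\omega^n$. The first expression is positive for small $s$ and large $i$. So \eqref{slope} applies with $\psi=u_i$, and since $\int|u_i|\le C$ it gives
$$E(u_i)\ge s\Big(\cA(u_i)-\int u_ig\Big)+O(s^2)+o(1).$$
Let $i\to\infty$, divide by $s$, and let $s\to0$.

\medskip
\emph{Step 3.} It is enough to prove the conclusion along a subsequence. By \eqref{Aubin} and \eqref{bounds} the $u_i$ are bounded in $L^2_1$ and the $\theta_i$ are uniformly integrable. So we may assume that $u_i\to u$ almost everywhere, and $\theta_i\to\theta$ weakly in $L^1$. Then $\theta\ge0$ and $\theta-1\perp\g$.

Fix $\eta>0$ and take $R$ from Step 1. Choose $g$ as in Step 2 with $\|g-\theta\|_{L^1}\le\eta/R$. To find it, approximate $\theta$ by a smooth $g'\ge0$, subtract the projection of $g'-1$ to $\g$, which is uniformly small, and take a convex combination with a small weight on the constant $1$. With $u_i^R=\max(u_i,-R)$, Steps 2 and 1 give
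$$F(u_i,0)=\cA(u_i)-\int u_i\theta_i\le\int u_i(g-\theta_i)+o(1)\le\int u_i^R(g-\theta_i)+\eta+o(1).$$
By Egorov's theorem and uniform integrability, the last integral tends to $\int u^R(g-\theta)\le\eta$. Hence $\limsup F(u_i,0)\le2\eta$.
\end{proof}

\section{Proof of the main theorems}

We begin with two lemmas. Estimates like the first appear in \cite{Sz2} and, assuming a $C^0$ bound, in \cite[Section 8]{CS}.

\begin{lem}\label{compact}
Let $(\omega_i,J_i)$ and $(\omega_i',J_i')$ be smoothly convergent sequences of K\"ahler structures on $M$. Let $f_i:(M,J_i)\to(M,J_i')$ be biholomorphisms with $f_i^*\omega_i'=\omega_i+dd^cw_i$, $\sup w_i=0$ and $I(0,w_i)\le C$. Then along a subsequence the $w_i$ converge smoothly, and the $f_i$ converge smoothly to a biholomorphism between the limits.
\end{lem}

\begin{proof}
Put $\tilde\omega_i=f_i^*\omega_i'$. The first inequality in (c), applied to both metrics, gives
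$$\sup w_i\le\int w_i\,\omega_i^n+C,\qquad\inf w_i\ge\int w_i\,\tilde\omega_i^n-C.$$
So $\osc w_i\le I(0,w_i)+2C$ is bounded. Let $T=\tr_{\tilde\omega_i}\omega_i$. Since $\Delta_{\tilde\omega_i}w_i=n-T$, (d) gives
$$\Delta_{\tilde\omega_i}\big(\log T-(B+1)w_i\big)\ge T-C.$$
The maximum principle bounds $T$, and by symmetry $\tr_{\omega_i}\tilde\omega_i$ is bounded too. Thus $f_i$ and $f_i^{-1}$ are uniformly Lipschitz. Being holomorphic, they are bounded in every $C^m$ by elliptic regularity. The same then holds for $dd^cw_i$, and so for $w_i$. Apply the Arzel\`a-Ascoli theorem.
\end{proof}

\begin{lem}\label{class}
If $\phi_i\in\cH$ and $f_i^*(\omega_{\phi_i},J)\to(\omega_0,J_0)$, then $f_i^*[\omega]=[\omega_0]$ for large $i$.
\end{lem}

\begin{proof}
A metric defines a norm on $H^2(M;\R)$, the least $L^2$ norm of a representative. For a K\"ahler metric, the Hodge-Riemann relations show that this norm depends only on the complex structure and the K\"ahler class. So all the $\omega_{\phi_i}$ define the same norm. The maps $f_i^*$ carry it isometrically to the norms of the pulled back metrics, which are uniformly equivalent. Hence the $f_i^*$ are bounded on $H^2(M;\R)$. They preserve the integral lattice, so only finitely many linear maps occur. The convergent sequence $f_i^*[\omega]$ is therefore eventually constant.
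\end{proof}

\begin{proof}[Proof of Theorem \ref{track}]
Let $(\omega_0,J_0)$ be the cscK limit, and let $\Sigma$, $K$ and $\g$ be associated to it. By Lemma \ref{class} and Proposition \ref{slice}(3), for large $i$ there are $\hat\phi_i\in\cH$ and $\hat J_i\to J_0$ in $\Sigma$ with
$$(\omega_{\hat\phi_i},J)\cong(\omega_0,\hat J_i),\qquad E(\hat\phi_i)-E(\phi_i)\to0.$$
Put $e_i=E(\hat\phi_i)-K(\hat J_i)$, so that $E(\phi_i)=e_i+o(1)$. By Corollary \ref{convex}(1) there are smooth paths $u_{i,t}$, $0\le t\le1$, from $\hat\phi_i$ to $\psi_i$ with
\begin{equation}\label{low}
\max_tE(u_{i,t})\le e_i+o(1).
\end{equation}
We compare these paths with the sets
$$\cO_i=\big\{(\chi,J')\in\cH\times\Sigma:\ (\omega_\chi,J)\cong(\omega_0,J'),\ \ E(\chi)=e_i+K(J')\big\}$$
by means of
$$\rho_i(t)=\inf\{F(u_{i,t},\chi):(\chi,J')\in\cO_i\}.$$
Clearly $\rho_i(0)=0$. The infimum is attained, by the compactness of $\Sigma$ and Lemma \ref{compact}. Also $\rho_i$ is continuous, because along a smooth path
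$$\frac d{dt}F(u_t,\chi)=\int(\chi-u_t)\,\Delta_{u_t}\dot u_t\ \omega_{u_t}^n,$$
and by (c) this is bounded independently of $t$ and $\chi$.

Fix $\delta\in(0,1)$, to be chosen below. Let $t_i$ be the largest $t$ with $\rho_i(t)\le\delta$. Put $u_i=u_{i,t_i}$, and let $(\chi_i,J_i)\in\cO_i$ attain $\rho_i(t_i)$.

\medskip
\emph{The structures $J_i$ tend to $J_0$.} Let $s=\|S(J_i)-\uS\|_{C^0}$, so $s\le CK(J_i)$ by Proposition \ref{slice}(1). By \eqref{slope}, the Poincar\'e inequality for $\omega_{\chi_i}$, and \eqref{Aubin},
$$E(u_i)-E(\chi_i)\ge-sF(\chi_i,u_i)-\int(u_i-\chi_i)(S_{\chi_i}-\uS)\,\omega_{\chi_i}^n\ge-C\sqrt\delta\,K(J_i).$$
Here $C$ depends only on $\Sigma$. Choose $\delta$ with $C\sqrt\delta\le\frac12$. Then
\begin{equation}\label{barrier}
E(u_i)\ge e_i+\tfrac12K(J_i).
\end{equation}
By \eqref{low} we get $K(J_i)\to0$. Since $\Sigma$ is compact and $K$ vanishes only at $J_0$, it follows that $J_i\to J_0$ smoothly.

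\medskip
\emph{The distance $\rho_i(t_i)$ tends to zero.} Use an isomorphism to identify $(\omega_{\chi_i},J)$ with $(\omega_0,J_i)$, and regard $u_i-\chi_i$ as a potential for the latter. Its K-energy is $E(u_i)-e_i-K(J_i)\le o(1)$, by \eqref{low}. For large $i$ and each $\xi\in\g$, Proposition \ref{slice}(2) gives a curve in $\cO_i$ through $(\chi_i,J_i)$, whose potential has initial velocity $\xi$. Along it $F(u_i,\cdot)$ is least at $\chi_i$. Differentiating, we get
$$\int\xi\,(\omega_{u_i}^n-\omega_{\chi_i}^n)=0.$$
Proposition \ref{gap} now shows that $\rho_i(t_i)=F(u_i,\chi_i)\to0$.

\medskip
If $t_i<1$, then $\rho_i(t_i)=\delta$ by continuity. So for large $i$ we have $t_i=1$ and $u_i=\psi_i$. Thus $I(\psi_i,\chi_i)\to0$, and $\chi_i$ degenerates to $(\omega_0,J_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adjacent}]
Let $\phi_i$ and $\psi_i$ degenerate to cscK structures $(\omega_1,J_1)$ and $(\omega_2,J_2)$. After passing to a subsequence and possibly exchanging the two, we have $E(\psi_i)\le E(\phi_i)$. Theorem \ref{track} gives $\chi_i$ with $I(\psi_i,\chi_i)\to0$, and there are diffeomorphisms with
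$$a_i^*(\omega_{\chi_i},J)\to(\omega_1,J_1),\qquad b_i^*(\omega_{\psi_i},J)\to(\omega_2,J_2).$$
Apply Lemma \ref{compact} to $b_i^{-1}\circ a_i$. In the limit we get a biholomorphism $f:(M,J_1)\to(M,J_2)$ with $f^*\omega_2=\omega_1+dd^cw$ and $I(0,w)=0$. By \eqref{Aubin}, $w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $J'$ in the leaf satisfies $(\omega,J')\cong(\omega_\phi,J)$ for some $\phi\in\cH$. So $(\omega,J_1)$ and $(\omega,J_2)$ are adjacent to $\cH$. The isomorphism given by Theorem \ref{adjacent} preserves $\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fano}]
Let $f_i^*J\to J_1$ and $\Ric(\omega_1)=\lambda\omega_1$. The Ricci forms of the fixed volume form $\omega_1^n$ with respect to $f_i^*J$ are closed $(1,1)$-forms in $2\pi c_1(f_i^*J)$, and they converge smoothly to $\lambda\omega_1$. Since $J$ is Fano, $\lambda$ is not negative. It is not zero, because $c_1(J_1)=c_1(f_i^*J)\ne0$ for large $i$. So these forms are eventually K\"ahler, and $(\lambda\omega_1,J_1)$ is adjacent to the class $2\pi c_1(J)$. The same applies to $J_2$, and Theorem \ref{adjacent} finishes the proof.
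\end{proof}

\section{Further Discussions}

\begin{rmk}
Since $u_i=\psi_i$ for large $i$, \eqref{barrier} gives $E(\psi_i)\ge E(\phi_i)-o(1)$ for every sequence $\psi_i$ allowed in Theorem \ref{track}. Hence, if $\phi_i$ degenerates to a cscK structure, then $E$ is bounded below on $\cH$ and $E(\phi_i)\to\inf E$. This recovers the lower bound of \cite{Ch3,To} and \cite[Section 5]{CS} in the adjacent case.
\end{rmk}

\begin{prob}
Section 3 makes no reference to the limit, while Sections 4--6 use its smoothness. It would be interesting to know which singular cscK limits admit a substitute for Proposition \ref{slice}.
\end{prob}

\appendix
\section{Gauge fixing}

We prove Proposition \ref{slice}(3). The operators $\cD$, $\cD^*$ and the tensor $\mu(\cdot)$ refer to $(\omega,J_0)$, and $\cD^*$ is defined on all of $\Omega^{0,1}(T^{1,0})$. Let $\Pi$ be the $L^2$ projection of complex functions to $(\ker\cD)^\perp$.

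The parameters are a closed $L^2_k$ form $\omega'\in[\omega]$ near $\omega$, and an $L^2_{k+1}$ almost complex structure $J$ near $J_0$. The unknowns are a small vector field $Y\in L^2_{k+1}$ and a small real function $w\in L^2_{k+2}$. Let $h(x)=\exp_xY(x)$ and $\gamma=\cD^*\mu(h_*J)$, and define
$$\Psi(Y,w;\omega',J)=\big(h^*\omega-\omega'-dd^c_Jw,\ \Pi(\gamma\circ h)\big).$$
This takes values in the product of the exact $L^2_k$ two-forms with $L^2_{k-2}\cap(\ker\cD)^\perp$. We compose $\gamma$ with $h$ to avoid a loss of derivatives. By the chain rule, the value of $\gamma\circ h$ at a point is a smooth function of the $3$-jet of $Y$ and the $2$-jet of $J$ at that point. So $\Psi$ is a smooth map of Hilbert manifolds.

It vanishes at $(0,0;\omega,J_0)$, where its derivative in the unknowns is
$$(Y,w)\mapsto\big(d\iota_Y\omega-dd^cw,\ \cD^*\pb Y^{1,0}\big).$$
The first component is onto, by Hodge theory. It vanishes when $Y=\frac12(\nabla w+J_0\nabla q)$ with $q\in L^2_{k+2}$ real. For such $Y$ the second component is $\frac12\cD^*\cD(w+\ii q)$, which takes every value in $L^2_{k-2}\cap(\ker\cD)^\perp$. So the derivative is onto, and the implicit function theorem gives $(Y_i,w_i)\to0$ with $\Psi(Y_i,w_i;\omega_i,J_i)=0$.

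The second equation says that $\zeta_i=\gamma_i\circ h_i$ lies in the finite dimensional space $\ker\cD$. But $\zeta_i\circ h_i^{-1}=\gamma_i$ is in the image of $\cD^*$, so it is orthogonal to $\zeta_i$. Since $h_i\to\mathrm{id}$ in $C^1$, we also have $\|\zeta_i\circ h_i^{-1}-\zeta_i\|_0\le o(1)\|\zeta_i\|_0$. Hence $\gamma_i=0$ for large $i$.

The first equation says that $h_i^*\omega=\omega_i+dd^c_{J_i}w_i$, which is a positive $(1,1)$-form for $J_i$ when $i$ is large. So $J_i'=h_{i*}J_i$ is integrable and compatible with $\omega$. It satisfies $\cD^*\mu(J_i')=0$ and tends to $J_0$ in $L^2_k$. Thus $J_i'\in\Sigma$, and $J_i'\to J_0$ smoothly. Finally $h_i$ is holomorphic from $J_i$ to $J_i'$, so it is smooth, and then $w_i$ is smooth by the first equation. \qed

\end{document}
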